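# Exact degree growth for face-centered quad equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the degrees of the iterates of the trigonometric and rational face-centered quad equations that satisfy consistency-around-a-face-centered-cube (CAFCC). The result holds for arbitrary non-resonant parameters, and for non-periodic arrangements that mix equations of types A, B and C. The degree in any one initial value is the minimum of four numbers that count lattice lines. This proves the vanishing of the algebraic entropy found heuristically by Gubbiotti and Kels, gives the leading coefficient of the growth, and shows that every growth exponent between 1 and 2 occurs. We also prove their conjecture that the type-B systems are Darboux integrable.

## 1 Introduction

Face-centered quad equations are five-point lattice equations introduced by Kels [1]. Those that satisfy CAFCC come in three types, A, B and C, and have Lax pairs [2, 3]. The type-A equations are discrete Toda equations in the sense of [4].

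Algebraic entropy [5] tests integrability through the growth of the degrees of iterates. It was extended to quad equations in [6, 7], and to face-centered quad equations by Gubbiotti and Kels [8]. They fitted generating functions to finitely many computed degrees, using two-periodic parameters, and found quadratic growth for types A and C and linear growth for type B. They conjectured that type B is Darboux integrable, and expected polynomial growth for suitable mixed arrangements. The later study of hex systems [9] is also heuristic.

For quad equations, degrees have been studied through factorisation [10, 11], and Mase [12] gave a rigorous method for the degree in a single initial value, a quantity advocated in [13]. We know of no proof of the degree growth of the CAFCC systems.

Our main result, Theorem 2.1, is a closed formula for the degree of every iterate in every initial value. It covers all the systems for which [8] found polynomial growth, together with their mixed and non-autonomous versions. It has the following consequences.

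- All these systems have vanishing entropy, in both compactifications used in [8].
- The type-A sequences of [8] are exact. Type-B growth is linear and type-C growth is quadratic.
- In a mixed arrangement the coefficient of $k^2$ is an explicit function of two densities. Sparse arrangements give growth $k^\sigma$ for every $1<\sigma<2$.

The proof solves the initial value problem by two coupled rational interpolation problems. This solution also yields the first integrals of the type-B systems.

Several ingredients are known. The simplest type-A equation is the cross rule of rational interpolation (see Doliwa [14]), and related extrapolation algorithms give the lattice potential KdV equation [15]. Describing integrable equations by modifications of rank-two bundles goes back to Krichever and Novikov [16]. Our labels are modelled on the asymmetric quad systems of Boll [17], whose trapezoidal members are Darboux integrable [18, 19].

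Section 2 defines the arrangements and states the formula. Section 3 constructs the general solution, and Section 4 proves the formula. Section 5 treats each type of arrangement, and Section 6 lists what remains open.

## 2 Face-centered quad equations and their degrees

### 2.1 Equations and arrangements

The variables $x_v$ sit on the vertices $v=(m,n)\in\mathbb Z^2$ with $m+n$ even, and edges join diagonal neighbours. An *$\alpha$-line* runs between any two consecutive rows, and a *$\beta$-line* between any two consecutive columns. Each line $i$ has a parameter $p_i\in\mathbb C$ and a *label* $s_i\in\{0,1\}$.

An edge crosses one line of each sort. It is *single* if their labels agree and *double* otherwise. A closed path has an even number of double edges, so we can divide the vertices into *kinds* I and II in such a way that the kind changes exactly along double edges.

Choose one of the seven families in Table 1. It assigns leg functions $a(x;y;\theta)$ and $c(x;y;\theta)$ to each kind of vertex $x$. We write $q=e^\theta$, $\bar x=x+\sqrt{x^2-1}$, and
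$$a_T=\frac{x-qy}{qx-y},\qquad a_R=\frac{x-y-\theta}{x-y+\theta}.$$

| Family | Kind | $a$ | $c$ | Type-C name in [8] |
|---|---|---|---|---|
| T1 | I | $\frac{q^2+\bar x^2-2q\bar xy}{1+q^2\bar x^2-2q\bar xy}$ | $\frac{q-\bar xy}{q\bar x-y}$ | $C3_{(1/2;1/2;0)}$ |
| T1 | II | $a_T$ | $q+x^2/q-2xy$ | $C3_{(1/2;0;1/2)}$ |
| T2 | both | $a_T$ | $xy-q$ | $C3_{(1;0;0)}$ |
| T3 | both | $a_T$ | $y$ | $C3_{(0;0;0)}$ |
| R1 | I | $\frac{(\sqrt x+\theta)^2-y}{(\sqrt x-\theta)^2-y}$ | $\frac{y-\theta-\sqrt x}{y-\theta+\sqrt x}$ | $C2_{(1;1;0)}$ |
| R1 | II | $a_R$ | $(x-\theta)^2-y$ | $C2_{(1;0;1)}$ |
| R2 | both | $a_R$ | $x+y-\theta$ | $C2_{(1;0;0)}$ |
| R3 | I (add.) | $\frac{\theta}{x-y}$ | $\frac{\theta-y}{2x}$ | $C2_{(0;0;0)}$ |
| R3 | II | $a_R$ | $y$ | $C1_{(1)}$ |
| R4 | both (add.) | $\frac{\theta}{x-y}$ | $y$ | $C1_{(0)}$ |

*Table 1. The legs of [8, Tables 1 and 2], up to factors that cancel in the equations. There $q=\alpha/\beta$ or $\theta=\alpha-\beta$.*

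The leg of an edge from $x$ to $y$ that crosses the lines $i$ and $j$ is
$$\Lambda_{ij}=\begin{cases}a(x;y;p_i-p_j),& s_i=s_j,\\ c(x;y;p_i-p_j),& (s_i,s_j)=(1,0),\\ c(x;y;p_j-p_i)^{-1},& (s_i,s_j)=(0,1).\end{cases}$$
At a vertex lying between the $\alpha$-lines $i,i'$ and the $\beta$-lines $j,j'$ we impose
$$\Lambda_{ij}\Lambda_{i'j'}=\Lambda_{ij'}\Lambda_{i'j}.\tag{2.1}$$
In the rows marked "add.", products and inverses are read as sums and negatives. Equation (2.1) is unchanged if all legs at the vertex are inverted, or if each $\Lambda_{ij}$ is multiplied by $g_i(x)/g_j(x)$. We call these changes *gauge transformations*.

A vertex with no, four or two double edges carries an equation of type A, B or C respectively, in the last case possibly with its corners permuted. The systems of [8], including the pairs of equations, are the following labellings.

- **Type A:** all labels are $0$.
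- **Type B:** the $\alpha$-lines have label $0$ and the $\beta$-lines have label $1$.
- **Type C:** the $\alpha$-labels alternate and the $\beta$-lines have label $0$.

We allow arbitrary labels. Our only assumption is *non-resonance*: on every single edge, $e^{2\theta}\ne1$ in the T families and $\theta\neq0$ in the R families. Parameters of parallel lines may coincide.

### 2.2 Initial conditions and degrees

The vertices with $m+n=2k$ form *level $k$*. The initial values are independent variables on levels $0$ and $-1$, which form the fundamental double staircase of [8]. Each leg is a Möbius function of $y$, so the evolution is birational. The class of arrangements is closed under reflections, so it suffices to treat the north-east direction.

The edges between levels $-1$ and $0$ are called *rungs*. Each initial vertex $u$ has a *partner* $\bar u$ at the other end of its rung. Let $\deg_u x_v$ be the degree of $x_v$ as a rational function of $x_u$, and put
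$$d(v)=\sum_u\deg_u x_v .$$
This is the degree in $t$ when the initial values are generic Möbius functions of $t$.

The degree $d^{(1)}$ used in [8] gives all these functions a common denominator. The degree $d^{(2)}$ of [8] uses one denominator for even $m$ and another for odd $m$. Degrees cannot increase in a limit, so
$$d^{(1)}\le d^{(2)}\le d .$$

**Theorem 2.1.** *Let $u$ be an initial vertex, let $v$ lie on a positive level, and write $v-\bar u=(m,n)$. If $m\le0$ or $n\le0$, then $x_v$ does not depend on $x_u$. Otherwise let $m_s$ and $n_s$ be the numbers of $\beta$-lines and $\alpha$-lines of label $s$ that separate $\bar u$ from $v$. Then*
$$\boxed{\deg_u x_v=\min\{m,\;n,\;m_0+n_1+\nu,\;m_1+n_0+\nu\}}\tag{2.2}$$
*where $\nu$ is given as follows.*

- *For T1 and R1, $\nu=2$ if $v$ has kind I, and $\nu=1$ otherwise.*
- *For T2 and R2, $\nu=1$.*
- *For T3, R3 and R4, $\nu=0$ if $v$ and $\bar u$ have the same kind, and $\nu=1$ otherwise.*

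## 3 The general solution

This section and Sections 4.1–4.3 treat T1, T2, T3, R1 and R2. The families R3 and R4 are treated in Section 4.4. We work over an algebraically closed field containing all indeterminates.

### 3.1 Pairs of modules

Let $\mathcal A=\mathbb C[\epsilon]$, where $\epsilon^2=1$ for the T families and $\epsilon^2=0$ for the R families. For $b=b'+\epsilon b''$ put
$$[b,\tilde b]=b'\tilde b''-b''\tilde b',\qquad \operatorname{Nm}b=b'^2-\epsilon^2b''^2 .$$
Write $e(\theta)=\exp(\epsilon\theta)=\operatorname{ch}\theta+\epsilon\operatorname{sh}\theta$, so that $[e(\theta),e(\tilde\theta)]=\operatorname{sh}(\tilde\theta-\theta)$.

Binary forms in $z_0,z_1$ take values in $\mathcal A$ by evaluation at $(1,\epsilon)$. This is restriction to a divisor $D$ of degree two on $\mathbb P^1$. To a line $i$ we attach
$$\omega_i=(-1)^{s_i}p_i,\qquad l_i=z_0\operatorname{ch}\omega_i+z_1\operatorname{sh}\omega_i,\qquad \zeta_i=(-\operatorname{sh}\omega_i,\operatorname{ch}\omega_i).$$
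The form $l_i$ has value $e(\omega_i)$ and vanishes at $\zeta_i$.

A *pair* consists of:

- two free graded $\mathbb C[z_0,z_1]$-modules $M_0,M_1$ of rank two, each with a volume form, that is, a generator of its exterior square;
- an $\mathcal A$-bilinear pairing $B$ between $M_0\otimes\mathcal A$ and $M_1\otimes\mathcal A$, of determinant $-\delta$.

Here $\delta=1,\ 1+\epsilon,\ 0,\ 1,\ \epsilon/2$ for T1, T2, T3, R1, R2 respectively. The *gap* of $M_s$ is the difference of the degrees of its two generators. The *value* $x$ of a pair is defined in two cases.

**Kind I: both gaps are $0$.** In unimodular bases write the matrix of the pairing as $B'+\epsilon B''$. Set $x=1+2\det B''$ for T1 and T2, $x=\det B''$ for T3, and $x=4\det B''$ for R1 and R2.

**Kind II: both gaps are $1$.** Let $\phi,\chi$ be the generators of lower degree. If $B(\phi,\chi)\neq0$, it defines a point $x$ of the projective line $\mathbb P(\mathcal A)$. We use the coordinate in which $e(X/2)$ is $x=e^X$ for T families and $x=X$ for R families.

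A pair is *standard* if it has unimodular bases $(\phi^+,\phi^-)$ and $(\chi^+,\chi^-)$ in which the only nonzero entries of $B$ are among
$$B(\phi^+,\chi^-)=b^+=e(X/2),\qquad B(\phi^-,\chi^+)=b^-=\delta\,e(-X/2).$$
For kind II we require $\phi^+$ and $\chi^-$ to be the lower generators. For kind I in T3 we instead take $b^+=x(1+\epsilon)$ and $b^-=1-\epsilon$.

Let $f(\theta)$ be the value of the kind I pair with entries $b^+e(\theta/2)$ and $b^-e(-\theta/2)$. Then $x=f(0)$ for kind I, and

| | T1 | T2 | T3, I | T3, II | R1 | R2 |
|---|---|---|---|---|---|---|
| $f(\theta)$ | $\cosh(X+\theta)$ | $e^{-X-\theta}$ | $xe^\theta$ | $0$ | $(X+\theta)^2$ | $-X-\theta$ |

Every pair with a generic value is standard. For kind I, the binary form $\det(z_0B'+z_1B'')$ is determined by $\delta$ and $x$. It has distinct roots because $[b^+,b^-]\ne0$, so the pencil can be put in the required form. For kind II, $B(\phi^+,\chi^-)$ is a unit. Adding multiples of the lower generators by linear forms to the higher ones then removes the unwanted entries.

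A standard pair has the automorphisms that multiply $\phi^+,\chi^+$ by a scalar and $\phi^-,\chi^-$ by its inverse. We denote this group by $G$.

### 3.2 Modifications and legs

A *modification along the line $i$* replaces $M_{s_i}$ by the submodule of elements whose value at $\zeta_i$ lies in a given one-dimensional subspace. It multiplies the volume form of that module by $l_i$, and it multiplies $B$ by $e(-\omega_i/2)$. The result is again a pair.

In standard bases, an element has two components $\psi^\pm$, and the condition reads $\psi^+(\zeta_i)=\rho_i\psi^-(\zeta_i)$. We call $\rho_i\in\mathbb P^1$ the *direction*.

**Lemma 3.1.** *Modify a standard pair of generic value $x$ along an $\alpha$-line and a $\beta$-line, called $i$ and $j$ in either order. Then $\rho_i/\rho_j$ is algebraically independent of $x$ if and only if the new pair has a value $y$ algebraically independent of $x$. In that case $\rho_i/\rho_j=\Lambda_{ij}$, up to a gauge transformation that is the same for all $i,j$.*

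*Proof.* The group $G$ rescales both directions. If one of them is $0$ or $\infty$, this leaves finitely many possibilities for $y$ given $x$. Otherwise the new pair depends only on $x$ and $\rho_i/\rho_j$. Put $\theta=p_i-p_j$, and write $Y$ for the analogue of $X$ when the new pair has kind II. For double edges we take $s_i=1$ and $s_j=0$.

*Kind I, single edge.* For label $0$ the new generators are $l_j(\rho_i\phi^++\phi^-)$ and $l_i(\rho_j\phi^++\phi^-)$. Their wedge is $\rho_i-\rho_j$ times the new volume form. Expanding $\det B''$ gives $(\rho_i-\rho_j)y=\rho_if(-\theta)-\rho_jf(\theta)$, so
$$\frac{\rho_i}{\rho_j}=\frac{y-f(\theta)}{y-f(-\theta)}.$$
For label $1$, the entries $b^\pm$ are exchanged and $\omega_i-\omega_j=-\theta$, which gives the same formula.

*Kind I, double edge.* The lower generators are $\rho_j\phi^++\phi^-$ and $\rho_i\chi^++\chi^-$. Hence $e(Y/2)\propto e(\theta/2)(\rho_jb^++\rho_ib^-)$, and
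$$\frac{\rho_i}{\rho_j}=-\frac{[b^+,e((Y-\theta)/2)]}{[b^-,e((Y-\theta)/2)]}.$$

*Kind II, single edge.* For label $0$ the lower generator is $(\rho_il_j-\rho_jl_i)\phi^+-\operatorname{sh}\theta\,\phi^-$. Hence $e(Y/2)\propto b^+(\rho_ie(-\theta/2)-\rho_je(\theta/2))$, and
$$\frac{\rho_i}{\rho_j}=\frac{\operatorname{sh}((X-Y+\theta)/2)}{\operatorname{sh}((X-Y-\theta)/2)}.$$
For label $1$, the directions are inverted and $\theta$ changes sign, which gives the same formula.

*Kind II, double edge.* Let $\tilde l_i$ be the linear form with value $\epsilon\,e(\omega_i)$, so that $\tilde l_i(\zeta_i)=1$. The bases $(l_j\phi^+,\ \rho_j\tilde l_j\phi^++\phi^-)$ and $(\chi^++\rho_i^{-1}\tilde l_i\chi^-,\ l_i\chi^-)$ are unimodular. With $U=b^+e(-\theta/2)$, the new pairing has matrix
$$\begin{pmatrix}\epsilon U/\rho_i&U\\ \epsilon^2U\rho_j/\rho_i+b^-e(\theta/2)&\epsilon U\rho_j\end{pmatrix}.$$
Since $\operatorname{Nm}U=1$, we obtain $\rho_i/\rho_j=C/(y-f(-\theta))$ with a nonzero constant $C$.

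Substituting $b^\pm$ and $f$ expresses these ratios through Table 1, with constant factors omitted on double edges:

| Edge | T1, I | T2, I | T3, I | R1 and R2, I | T1 and T2, II | T3, R1 and R2, II |
|---|---|---|---|---|---|---|
| single | $1/a$ | $a/q$ | $q/a$ | $a$ | $1/a$ | $1/a$ |
| double | $1/c$ | $c/(qx)$ | $qx/c$ | $c$ | $x/c$ | $1/c$ |

Each column is a gauge transformation of $(a,c)$. ∎

### 3.3 Solution by interpolation

Choose an affine coordinate $\lambda$ on $\mathbb P^1$ in which $D$ is $\{0,\infty\}$ for T families and the double point $\infty$ for R families. Let $\gamma_i$ be the coordinate of $\zeta_i$.

Fix an initial vertex $o$ and a standard pair of the same kind, with indeterminate value $x_o$. The lines fall into four groups: above, below, left of and right of $o$. For each group and each label, number the lines outwards from $o$ and form the Newton series
$$r=r_1+r_2(\lambda-\gamma_1)+r_3(\lambda-\gamma_1)(\lambda-\gamma_2)+\cdots$$
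with indeterminate coefficients.

For a vertex $v$ and a label $s$, let $\Pi_\alpha$ and $\Pi_\beta$ be the products of $\lambda-\gamma_i$ over the $\alpha$-lines and $\beta$-lines of label $s$ that separate $o$ from $v$. They are coprime by non-resonance. Let $r_\alpha,r_\beta$ be the corresponding series. Define $M_s(v)\subset M_s(o)$ by
$$\psi^+\equiv r_\alpha\psi^-\pmod{\Pi_\alpha},\qquad \psi^+\equiv r_\beta\psi^-\pmod{\Pi_\beta}.\tag{3.1}$$
This is a succession of modifications, so it defines a pair at $v$.

**Proposition 3.2.** *The pair at every $v$ has a value $x_v$. The initial values are algebraically independent, and $x$ solves (2.1).*

*Proof.* Each of the four lines adjacent to $v$ determines a modification of the pair at $v$. Crossing a line away from $o$ adds a condition to (3.1). Crossing a line $i$ towards $o$ gives a larger module $M'$, and $l_iM'$ is a modification of $M_{s_i}(v)$. Multiplication by $l_i$ respects the rules for the volume form and for $B$, so it is an isomorphism of pairs. Thus the pair at each neighbour of $v$ is the double modification along the two lines crossed.

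First add the partner of $o$. Then walk along the level of $o$ in both directions, adding each partner before moving on. Each step crosses a new line, whose direction is a nonconstant Möbius function of a new coefficient of $r$. After the first step, the other line crossed is also crossed by an earlier edge at the same vertex, so its direction is finite and nonzero. By Lemma 3.1, each new vertex has a value independent of all previous ones.

Now proceed level by level. At a vertex with three known neighbours, Lemma 3.1 shows that all four directions are finite and nonzero. The identity
$$\frac{\rho_i}{\rho_j}\frac{\rho_{i'}}{\rho_{j'}}=\frac{\rho_i}{\rho_{j'}}\frac{\rho_{i'}}{\rho_j}$$
shows that the fourth ratio is the leg prescribed by (2.1). This leg is independent of the central value, because the evolution is birational. By Lemma 3.1 the fourth neighbour has the required value. ∎

The *twist at $o$* replaces $r$ by $tr$ for the lines below $o$ and for the lines to the right of $o$.

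**Proposition 3.3.** *The twist fixes all values in the closed north-west and south-east quadrants of $o$. The only initial value that changes is $x_{\bar o}$, which is a nonconstant Möbius function of $t$. Hence $\deg_{\bar o}x_v$ is the degree of $x_v$ in $t$.*

*Proof.* Pairs in the north-west quadrant do not involve the twisted lines. Pairs in the south-east quadrant involve only twisted lines, so they are moved by an element of $G$. These quadrants contain every initial vertex except $\bar o$. Exactly one of the two lines crossing the rung at $o$ is twisted, so the leg of that rung is multiplied by $t^{\pm1}$. ∎

One can twist in the same way at any vertex further right on the level of $o$. To do so, apply an automorphism of the pair there to the submodules attached to the initial vertices to its right.

## 4 Proof of the degree formula

Take $o=\bar u$. Proposition 3.3 settles the case $m\le0$ or $n\le 0$. Otherwise the twist replaces $r_\beta$ by $tr_\beta$ in (3.1) and fixes $r_\alpha$. Put $N_s=m_s+n_s$.

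### 4.1 Hankel determinants

Fix a label $s$, put $\Pi=\Pi_\alpha\Pi_\beta$, and combine (3.1) into one congruence $\psi^+\equiv r\psi^-$ modulo $\Pi$. For spaces $W^\pm$ of polynomials of bounded degree, consider
$$T_s:W^+\oplus W^-\to\mathbb C[\lambda]/\Pi,\qquad(\psi^+,\psi^-)\mapsto\psi^+-r\psi^- .$$
Its columns are indexed by monomials, and its rows by Taylor coefficients at the roots of $\Pi$. Call a maximal minor *solid* if its columns in each of $W^\pm$ are consecutive monomials, beginning with $1$ for R families.

**Lemma 4.1.** *A maximal minor with $\kappa$ columns from $W^-$ contains only powers $t^e$ with*
$$\max(0,\kappa-n_s)\le e\le\min(\kappa,m_s).$$
*In a solid minor both extreme powers occur.*

*Proof.* The bounds follow from Laplace expansion along the columns from $W^-$.

For a solid minor we may assume that both runs of monomials begin with $1$, since $\lambda$ is invertible modulo $\Pi$ for T families. Under the residue pairing on $\mathbb C[\lambda]/\Pi$, the polynomials of degree below $N_s-\kappa$ annihilate exactly those of degree below $\kappa$. So, up to a nonzero constant, the minor is
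$$H_\kappa=\det\big(\mu(\lambda^{i+j})\big)_{0\le i,j<\kappa},\qquad \mu(g)=\sum_{\Pi=0}\operatorname{Res}\frac{gr}{\Pi}.$$
Here $\mu=\mu_\alpha+t\mu_\beta$, where $\mu_\alpha$ and $\mu_\beta$ are generic functionals on $\mathbb C[\lambda]/\Pi_\alpha$ and $\mathbb C[\lambda]/\Pi_\beta$.

If $\kappa\le m_s$, the coefficient of $t^\kappa$ is the Hankel determinant of $\mu_\beta$. It is nonzero, as one sees by choosing $\mu_\beta(\lambda^e)=0$ for $e<\kappa-1$ and $\mu_\beta(\lambda^{\kappa-1})=1$.

If $\kappa>m_s$, use the basis $1,\dots,\lambda^{m_s-1},\Pi_\beta,\lambda\Pi_\beta,\dots$. The coefficient of $t^{m_s}$ is then a product of two Hankel determinants. One is that of $\mu_\beta$, of size $m_s$. The other is that of $g\mapsto\mu_\alpha(\Pi_\beta^2g)$, of size $\kappa-m_s\le n_s$. Both are nonzero for the same reason. Exchanging $\alpha$ and $\beta$ gives the lowest power. ∎

### 4.2 The extreme powers of $t$

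Choose $W^\pm$ so that $\ker T_s$ is the lowest-degree part of $M_s(v)$. This kernel has dimension two if $v$ has kind I, and dimension one if $v$ has kind II. The difference $\dim W^+-\dim W^-$ is $0$ if $o$ has kind I, and $(-1)^s$ if $o$ has kind II.

By Cramer's rule, the Plücker coordinates of the kernel are the maximal minors of $T_s$. Hence $x_v=P/Q$, where $P$ and $Q$ are bilinear in the minors of $T_0$ and $T_1$. In each term the numbers of columns from $W^-$ are
$$\kappa_0=N_0/2+\sigma,\qquad\kappa_1=N_1/2-\sigma$$
for some $\sigma$. We now list the values of $\sigma$. Put $\sigma_0=\frac12$ if $o$ has kind I and $\sigma_0=0$ otherwise, and write $\psi_s^\pm$ for the components of the generators of $M_s(v)$.

**If $v$ has kind II,** then $P,Q$ span the components of $b^+\psi_0^+\psi_1^-+b^-\psi_0^-\psi_1^+$. The two terms have $\sigma=\sigma_0$ and $\sigma=\sigma_0-1$. When its coefficient $b^\pm$ is nonzero, each term has a component that is a nonzero multiple of a product of values of $\psi_0$ and $\psi_1$ at a point of $D$. These values are solid minors.

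**If $v$ has kind I,** then $P,Q$ span $\det B''$ and $\tau_0\tau_1$. Here $\tau_s$ is the determinant of the leading coefficients of the two generators, which is a solid minor. Let $[\psi_s^\pm]$ be the bracket of the $\pm$ components of the two generators, also a solid minor. Up to signs,
$$\det B''=\operatorname{Nm}(b^+)[\psi_0^+][\psi_1^-]+\operatorname{Nm}(b^-)[\psi_0^-][\psi_1^+]+\text{mixed terms}.$$
The first two terms have $\sigma=\sigma_0+\frac12$ and $\sigma=\sigma_0-\frac32$. The mixed terms and $\tau_0\tau_1$ have $\sigma=\sigma_0-\frac12$.

Let $\Sigma$ be the set of values of $\sigma$ that have a nonzero coefficient in this list. The entries $b^\pm$ are as follows.

- In T1 and R1, both are units.
- In T2 and R2, $b^+$ is a unit and $b^-$ is nonzero of norm zero.
- In T3, both are nonzero of norm zero if $o$ has kind I. Otherwise $b^+$ is a unit and $b^-=0$.

In every case $\Sigma=\{-\sigma_-,-\sigma_-+1,\dots,\sigma_+\}$ with
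$$\sigma_\pm\ge0,\qquad\sigma_++\sigma_-=\nu,\qquad|\sigma_+-\sigma_-|\le1 .$$

Terms with different $\sigma$ have different degrees in the coefficients of label $0$, so they cannot cancel. By Lemma 4.1, the extreme powers of $t$ in $(P,Q)$ are
$$E^+=\max_\sigma\sum_s\min(\kappa_s,m_s),\qquad E^-=\min_\sigma\sum_s\max(0,\kappa_s-n_s),$$
taken over those $\sigma\in\Sigma$ with $0\le\kappa_s\le N_s$. Always $E^+\le\min(m,\frac{m+n}2)$ and $E^-\ge\max(0,\frac{m-n}2)$.

If $(m_0-n_0)(m_1-n_1)\ge0$, any $\sigma\in\Sigma$ with $|\sigma|\le\frac12$ attains both bounds. Then $E^+-E^-=\min(m,n)$, which equals (2.2) in this case.

Otherwise we may suppose $m_0>n_0$ and $m_1<n_1$. Put $g=\frac12\min(m_0-n_0,\,n_1-m_1)$. For $|\sigma|\le g$ the two sums equal $\kappa_0+m_1$ and $\kappa_0-n_0$. They reach the bounds above at $\sigma=g$ and $\sigma=-g$ respectively. Therefore
$$E^+-E^-=m_1+n_0+\min(g,\sigma_+)+\min(g,\sigma_-)=m_1+n_0+\min(2g,\nu),$$
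where we used $g\equiv\sigma_\pm \pmod 1$. Since $m_1+n_0+2g=\min(m,n)$, this again equals (2.2).

### 4.3 Absence of further cancellation

Regard $P,Q$ at $t=1$ as polynomials in the Taylor coefficients of $r_\alpha$ and $r_\beta$.

**Lemma 4.2.** *No irreducible common factor of $P$ and $Q$ involves both $r_\alpha$ and $r_\beta$.*

*Proof.* We use induction on $m+n$, for all choices of lines. If $m=0$ or $n=0$, the claim holds because $(P,Q)\ne(0,0)$. Otherwise suppose that $F$ is such a factor. Let $\gamma$ be a root of $\Pi$, for either label, and let $h$ be the highest Taylor coefficient of $r$ that occurs at $\gamma$.

The polynomials $P,Q$ are affine in $h$. Reorder the parallel lines so that one with root $\gamma$ is crossed last; this does not change the modules at $v$. Proposition 3.2 and Lemma 3.1, applied to the last edge, show that $P/Q$ depends on $h$. Hence $F$ does not involve $h$, and so $F$ divides $\partial_hP$ and $\partial_hQ$.

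If all roots are simple, it follows that $F$ is constant, a contradiction. If $\gamma$ is a multiple root, differentiation in $h$ replaces the last row at $\gamma$ by $-\psi^-(\gamma)$. Together with the first row, this forces $\psi^\pm(\gamma)=0$. After division by $\lambda-\gamma$, the remaining rows are the conditions for $\Pi/(\lambda-\gamma)^2$. Thus $(\partial_hP,\partial_hQ)$ is, up to a constant invertible linear map, the pair $(P,Q)$ for two fewer lines. This contradicts the induction hypothesis. ∎

The polynomials $P,Q$ are homogeneous, and so are their common factors. By Lemma 4.2, twisting multiplies each common factor by a power of $t$. Twisting is also an automorphism of the polynomial ring extended by $t^{\pm1}$, so it creates no new common factor. The degree in $t$ is therefore $E^+-E^-$. This proves Theorem 2.1 for the five families.

### 4.4 The families R4 and R3

For R4 take $\gamma_i=\omega_i$ and impose (3.1) on pairs of polynomials. Identify $(\psi^+,\psi^-)$ with $\psi^+(z^2)+z\psi^-(z^2)$, so that $\lambda=z^2$.

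Since the Hankel determinants are nonzero, $N$ conditions leave a monic solution $\psi=z^N+wz^{N-1}+\cdots$ and no nonzero solution of lower degree. Up to constants,
$$w=H_{\kappa-1}/H_\kappa\quad(N=2\kappa),\qquad w=H_{\kappa+1}/H_\kappa\quad(N=2\kappa+1).$$
Let subscripts denote additional conditions. Uniqueness gives
$$\psi_i-\psi_j=(w_i-w_j)\psi,\qquad\psi_{ij}-(\lambda-\gamma_i)\psi=(w_{ij}-w)\psi_i .$$
Subtracting from the second relation its counterpart with $i,j$ exchanged yields the lattice potential KdV equation
$$(w_{ij}-w)(w_i-w_j)=\gamma_i-\gamma_j .$$
It has the same form when read from any of its four corners.

Put $x_v=x_o+w^{(0)}-w^{(1)}$, where the superscript is the label. Let $\rho_i$ be the change of $w^{(s_i)}$ on crossing the line $i$ from $v$. Then $\rho_j-\rho_i$ equals $\theta/(x-y)$ on single edges, and $y-x$ on double edges with $s_i=1$. These are the R4 legs up to gauge, so Proposition 3.2 holds as before.

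Each module has a monic basis $\psi,\psi'$ of degrees $N,N+1$, and $G$ now consists of the maps $\psi'\mapsto\psi'+t\psi$ on both modules. Such a map adds $t$ to $w$ after an odd number of further conditions, and fixes $w$ after an even number. Since $N_0\equiv N_1\pmod 2$, Proposition 3.3 holds with the twist $r\mapsto r+t$.

This twist adds to $\mu$ the functional $g\mapsto t\sum_{\Pi_\beta=0}\operatorname{Res}(g/\Pi)$, whose Hankel form is nondegenerate on $\mathbb C[\lambda]/\Pi_\beta$. Suppose $m_s\le n_s$. Then every $H_j$ has degree at most $m_s$ in $t$, and the basis used in Lemma 4.1 shows that $H_\kappa$ has degree exactly $m_s$. So $w$ is bounded as $t\to\infty$. If $m_s>n_s$, use $G$ to move the twist to $r_\alpha$. Then $H_\kappa$ has degree $n_s$, and $w$ is bounded for even $N_s$ and equals $t+O(1)$ for odd $N_s$.

No finite poles cancel. In terms of the free moments $\mu_e=\mu(\lambda^e)$, the coefficient of $\mu_{2j-1}^2$ in $H_{j+1}$ is $-H_{j-1}$. So a common factor of $H_j$ and $H_{j+1}$ divides $H_{j-1}$, and by induction it divides $H_0=1$. The denominators for the two labels are coprime, since before twisting they involve disjoint variables.

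Thus $x_v$ has $\min(m_0,n_0)+\min(m_1,n_1)$ finite poles. It has one more pole, at infinity, exactly when $N_0$ is odd and $(m_0-n_0)(m_1-n_1)<0$. This is (2.2).

Finally, R3 lies between T3 and R4 in a chain of limits as $\eta\to0$.

- In T3, replace $p_i$ by $\eta p_i$, and $x$ by $1+\eta x$ at kind II vertices. At those vertices the legs tend to $(a_R,y)$. At kind I vertices, $\log a-\eta\theta$ and $\log c-\eta\theta$ equal $-2\eta x$ times the R3 legs, to first order.
- In R3, replace $x$ by $1+\eta x$ at kind I vertices and by $-2x/\eta$ at kind II vertices. At leading order the legs, or their logarithms, are a common multiple of the R4 legs.

Degrees cannot increase in these limits, and (2.2) is the same for T3 and R4. It therefore holds for R3. This completes the proof of Theorem 2.1. ∎

## 5 Degree growth of the arrangements

Let $v$ lie on level $k\ge1$. Then $d(v)$ is the sum of (2.2) over the positive $(m,n)$ with $m+n\in\{2k,2k+2\}$. Summing $\min(m,n)$ gives, for every arrangement,
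$$d^{(1)}\le d^{(2)}\le d\le2k^2+2k+1 .$$
In particular, the algebraic entropy vanishes.

### 5.1 Type-A

**Proposition 5.1.** *For all five type-A equations, $d=d^{(2)}=2k^2+2k+1$ and $d^{(1)}=k^2+k+1$. For every T3 arrangement, $d^{(1)}=(d+1)/2$.*

*Proof.* For type A, formula (2.2) reduces to $\min(m,n)$, which gives $d$.

Every T3 arrangement, including $A3_{(0)}$, is invariant under a common scaling of the variables and under $x\mapsto1/x$. The same holds for $A2_{(0;0)}$. Write $x_v=P/Q$ in lowest terms in the initial values. Then $P,Q$ are homogeneous, of degrees $e+1$ and $e$ say. Inversion symmetry makes $P(1/x)\prod_ux_u^{\deg_ux_v}$ proportional to $Q$. Hence $d-e-1=e$, and $d^{(1)}=e+1=(d+1)/2$.

The other type-A polynomials [8, Appendix A] are cubic, with cubic part $A3_{(0)}$ or $A2_{(0;0)}$. So the top homogeneous parts of their $P,Q$ equal those of the homogeneous equation times a common factor. The individual degrees of the two equations agree, so this factor is constant. This gives $d^{(1)}$.

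In each of these polynomials the product of all four corners is absent, and every product of three corners has a nonzero constant coefficient. The coefficient of $x^2$ is affine in the corners and involves each of them. Suppose the variables are infinite for one parity of $m$ and finite for the other. Then every step of the evolution is regular and preserves this pattern. Hence the curve defining $d^{(2)}$ misses the indeterminacy locus, and $d^{(2)}=d$. ∎

### 5.2 Type-B

Here (2.2) becomes $\min(m,n,\nu)$. For $k\ge2$ this gives:

- $d=8k-4$ at kind I vertices of T1 and R1;
- $d=4k$ at their kind II vertices, and for T2 and R2;
- $d=2k+1$ for T3, R3 and R4.

Call a system *Darboux integrable* if it has first integrals in both directions. By a first integral we mean a nonconstant rational function of finitely many values on two adjacent rows, which may depend on position and which takes the same value on every pair of adjacent rows of a solution. The definition for columns is the same.

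**Theorem 5.2.** *Every type-B system is Darboux integrable. For T1, T2, R1 and R2, the array of values at kind I vertices has rank at most six. Its rows satisfy a common linear recurrence whose coefficients are first integrals, and so do its columns.*

*Proof.* For T3, R3 and R4, each equation is $x_ax_d=x_bx_c$ or $x_a+x_d=x_b+x_c$ in the four corners. The ratios or differences of $x_{m+2,n}$ and $x_{m,n}$ are first integrals.

In the other families, $M_0(v)$ depends only on the row of $v$, and $M_1(v)$ only on its column. For a kind I column $m$, evaluate a unimodular basis of $M_1$ in $\mathcal A^2\cong\mathbb C^4$ and multiply it by the factors $e(-\omega_i/2)$ of the $\beta$-lines crossed. Let $V_m\in\Lambda^2\mathbb C^4$ be its wedge, and define $U_n$ similarly for rows.

By the Cauchy–Binet formula, $\det B''$ is bilinear in $U_n$ and $V_m$. So is the constant $1$, since both bases have $\mathcal A$-determinant $1$. Thus $x_{m,n}=\langle U_n,V_m\rangle$ for a fixed bilinear form on $\mathbb C^6$.

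Let $V_{m+2R}=\sum_{e<R}I_eV_{m+2e}$ be the first linear dependence starting at column $m$, so that $R\le6$. Every kind I row satisfies the same recurrence, and the $I_e$ do not depend on $n$.

By Lemma 3.1, the values on any two adjacent rows determine the pair at one vertex and its successive modifications along $\beta$-lines, up to isomorphism. The $I_e$ are invariant under isomorphisms, so they are rational functions of finitely many of those values.

They are not all constant. Indeed, by Theorem 2.1, each value along a row of positive levels involves an initial value absent from the earlier ones. Columns are treated in the same way. ∎

### 5.3 Type-C

Here (2.2) becomes $\min(m,n,n_0+\nu)$, with $n_0=n/2+O(1)$.

For T3 and $k=1,\dots,4$, the two positions of $v$ relative to the labels give $d=5,13,23,35$ and $d=5,11,19,31$. By Proposition 5.1, $d^{(1)}=3,7,12,18$ and $d^{(1)}=3,6,10,16$. These agree with [8, Appendix B].

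**Proposition 5.3.** *For all type-C systems, $d=\frac43k^2+O(k)$ and $d^{(1)}\ge\frac19k^2-O(k)$. Thus $d$, $d^{(1)}$ and $d^{(2)}$ all grow quadratically.*

*Proof.* The first claim follows by summation. For the second we may omit R3, since it degenerates to R4 by affine changes of variables.

Let $J$ be the set of vertices $u$ on level $0$ whose rung is single and for which $m\geq1$ and $n_0\ge m+2$. For these, $\deg_ux_v=m$, and the sum over $J$ is $k^2/9-O(k)$. It suffices to show that $x_v$ is regular when $x_u=\infty$ for all $u\in J$ and the other initial values are generic. Its numerator or denominator then contains $\prod_{u\in J}x_u^{\deg_ux_v}$.

Take for $o$ the partner of the leftmost vertex of $J$. Twisting at the partners of all $u\in J$ varies exactly the values $x_u$, each by a Möbius function of its own parameter. The leg $a(x;\infty;\theta)$ is finite, and nonzero in the multiplicative cases. So the point in question corresponds to an element of $G^J$.

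Twists act by automorphisms, so the submodule of $M_0(o)$ cut out by the $\beta$-lines between $o$ and $v$ varies regularly over $G^J$. Its gap is at most $m+1$. The $\alpha$-lines between $o$ and $v$ lie above $o$ and keep their generic data.

A generic modification lowers a positive gap by one, and raises a zero gap to one. Since $n_0\ge m+2$, the module $M_0(v)$ has gap at most one. The same is true of $M_1(v)$, which involves only $\alpha$-lines. When the gaps are one, the lower generators are generic combinations of the preceding generators, so $B(\phi,\chi)\ne0$. Hence the pair at $v$ has a value, and $x_v$ is regular.

For R4 use the difference of the $z$-degrees of the generators. It is at most $2m+1$, and generic modifications lower it by two until it equals one. Then both $w^{(s)}$ are regular. ∎

### 5.4 Mixed arrangements

**Theorem 5.4.** *Fix any of the seven families.*

*(i) Suppose that, uniformly, any $N$ consecutive $\alpha$-lines include $\xi N+o(N)$ of label $0$, and any $N$ consecutive $\beta$-lines include $\eta N+o(N)$. Then, reading $0/0$ as $0$,*
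$$\lim_{k\to\infty}\frac{d(v)}{k^2}=\frac{4\xi\eta}{\xi+\eta}+\frac{4(1-\xi)(1-\eta)}{2-\xi-\eta}.$$

*(ii) For each $0<\sigma<1$ there is an arrangement for which the maximum of $d$ on level $k$ lies between two positive multiples of $k^{1+\sigma}$.*

*Proof.* Formula (2.2) differs by at most $2$ from $\min(m_0,n_0)+\min(m_1,n_1)$. For (i), use
$$\int_0^{2k}\min\big(\eta m,\ \xi(2k-m)\big)\,dm=\frac{2k^2\xi\eta}{\xi+\eta}$$
for both initial levels, and the corresponding integral for label $1$.

For (ii), give label $0$ to all $\beta$-lines and to the $\alpha$-lines just above the rows $\lfloor j^{1/\sigma}\rfloor$, $j\ge1$. Give label $1$ to the rest. Each of the $4k$ terms of $d$ is then $O(k^\sigma)$. For $v=(k,k)$ and large $k$, each term with $k\le n\le3k/2$ is at least $k^\sigma-1$. ∎

In particular, a periodic arrangement has linear growth if all its edges are double, and quadratic growth otherwise. In case (ii) the generating function of the maximal degrees is not rational.

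## 6 Summary and outlook

We have obtained the exact degrees of the trigonometric and rational CAFCC systems for all labellings and all non-resonant parameters. The same construction gives their general solution and the Darboux integrability of type B.

Three questions remain open here. For types B and C outside the family T3, we have bounds for $d^{(1)}$ and $d^{(2)}$, but have not derived the individual generating functions fitted in [8]. We have not treated the elliptic type-A equation, which is also absent from the computations of [8]. Finally, we have not proved that arrangements violating the matching rules of Section 2.1 have positive entropy, as the examples in [8] suggest.
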